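# Sharp asymptotics of the principal eigenvalue of a torus perforated by a Brownian path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of the principal Dirichlet eigenvalue of the torus $(\mathbb R/\mathbb Z)^d$, $d\ge3$, after removal of a Brownian path of duration $t$ or of a thin Wiener sausage. For the bare path in dimension three the eigenvalue is asymptotic to $\frac{16\pi^4}{9}(t/\log t)^2$, as conjectured by van den Berg, Bolthausen and den Hollander. For $d\ge4$ we find the optimal range of radii in which the largest vacant ball determines the eigenvalue, extending a theorem of Goodman and den Hollander. For thinner sausages we obtain a variational formula, which has a phase transition exactly when $d\ge6$. The main tool is an adaptation of the coarse-graining used by Li, Liu and Wang for the disconnection of cylinders.

## 0 Introduction

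The subject of this paper is the principal Dirichlet eigenvalue of the region that a Brownian motion on $\mathbb T=(\mathbb R/\mathbb Z)^d$, $d\ge3$, has not visited by a large time $t$. The size of the largest ball in this region is known from the work of Dembo, Peres and Rosen [DPR03] on cover times. Van den Berg, Bolthausen and den Hollander [BBH14] conjectured that for $d=3$ this ball also determines the eigenvalue to leading order. The difficulty is that the region is connected and has full volume, so an eigenfunction could gain by spreading across parts of the path.

Goodman and den Hollander [GH14] proved the analogous statement after thickening the path into a sausage that cuts the region into small components; see (0.4). Thinner sausages were studied in [BBH18] through the torsional rigidity, which depends on the typical part of the medium and not on its extremes. To our knowledge, both the conjecture and the asymptotics of the eigenvalue for thin sausages have remained open. We settle both here.

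We first fix the model. Let $\beta$ be Brownian motion with generator $\Delta$, and let $W^\rho[0,t]$ be the closed $\rho$-neighbourhood of $\beta[0,t]$. For an open set $O$ put
$$\lambda(O)=\inf\{\|\nabla f\|_2^2: f\in H^1_0(O),\ \|f\|_2=1\},\qquad\lambda(\varnothing)=\infty .$$
We study $\lambda(t,\rho)=\lambda(\mathbb T\setminus W^\rho[0,t])$. The capacity of a compact set $K\subset\mathbb R^d$ is $\operatorname{cap}(K)=\inf\{\|\nabla f\|_2^2:f\in C_c^\infty,\ f\ge1\text{ on }K\}$. Let $\kappa$ and $\lambda_*$ be the capacity and the principal eigenvalue of the unit ball. The largest vacant ball has radius asymptotic to
$$r_t=\Big(\frac{d\log t}{(d-2)\kappa\, t}\Big)^{1/(d-2)}.\tag{0.1}$$
Throughout, $\rho=\rho(t)=o(r_t)$, and $\rho>0$ if $d\ge4$.

For $d\ge4$ a sausage of small radius $a$ has capacity per unit time
$$\gamma(a)=\gamma_4/\log(a^{-2})\quad(d=4),\qquad\gamma(a)=\gamma_d\,a^{d-4}\quad(d\ge5),$$
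with constants $\gamma_d\in(0,\infty)$ given by Lemma 1.1. Its strength as an obstacle on scale $r_t$ is measured by
$$m(t)=\frac{d\log t}{(d-2)\kappa}\;\gamma(\rho/r_t).\tag{0.2}$$

### 0.1 Main results

Our first result is the conjecture of [BBH14].

**Theorem 0.1.** *Let $d=3$. As $t\to\infty$, in $L^p$ for every $p<\infty$,*
$$\Big(\frac{\log t}{t}\Big)^2\lambda(t,0)\longrightarrow\frac{16\pi^4}{9}.$$

It comes with sharp tail estimates, which also hold in higher dimensions.

**Theorem 0.2.** *Assume that $d=3$, or that $d\ge4$ and $m(t)\to\infty$. For $0<y<\lambda_*$,*
$$\lim_{t\to\infty}\frac{\log P[r_t^2\lambda(t,\rho)\le y]}{\log t}=-\frac d{d-2}\Big(\big(\lambda_*/y\big)^{(d-2)/2}-1\Big).\tag{0.3}$$
*For $y>\lambda_*$, the probability $P[r_t^2\lambda(t,\rho)\ge y]$ decays faster than any power of $t$.*

In [GH14] these asymptotics were obtained under the condition
$$\rho\gg r_t(\log t)^{-1/d}.\tag{0.4}$$
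Theorem 0.2 needs no lower bound on $\rho$ when $d=3$. It needs $\rho=t^{-1/2+o(1)}$ when $d=4$, and $\rho\gg r_t(\log t)^{-1/(d-4)}$ when $d\ge5$. The next two theorems show that these conditions are optimal.

Put $2^*=2d/(d-2)$. Let $\mathcal D$ be the set of functions $\varphi$ on $\mathbb R^d$ with $1-\varphi\in L^{2^*}$ and $\mathcal E(\varphi):=\|\nabla\varphi\|_2^2<\infty$. For $m,k\ge0$ define
$$\Lambda(m,k)=\inf\Big\{\|\nabla f\|_2^2+m\int\varphi^2f^2:\ f\in H^1(\mathbb R^d),\ \|f\|_2=1,\ \varphi\in\mathcal D,\ \mathcal E(\varphi)\le k\Big\},\tag{0.5}$$
and write $\Lambda(m)=\Lambda(m,\kappa)$.

**Theorem 0.3.** *Let $d\ge4$ and assume $m(t)/r_t^2\to\infty$. Then, in probability,*
$$\frac{r_t^2\,\lambda(t,\rho)}{\Lambda(m(t))}\longrightarrow1 .$$

For $d\ge5$ the assumption reads $\rho\gg t^{-1/(d-4)}$.

**Theorem 0.4.** *For $d\ge3$ the function $\Lambda$ is concave and non-decreasing, and $\Lambda(m)<\lambda_*$ for all $m$. Moreover $\Lambda(m)/m\to1$ as $m\to0$, and $\Lambda(m)\to\lambda_*$ as $m\to\infty$.*

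1. *If $d\le5$, then $\Lambda(m)<m$ for every $m>0$.*
2. *If $d\ge6$, there is $m_c\in(0,\infty)$ such that $\Lambda(m)=m$ for $m\le m_c$ and $\Lambda(m)<m$ for $m>m_c$. For $d=6$, $m_c=12/\sqrt{10}$.*

The value $m$ is the one predicted by homogenization, as in [RT75, CM82]. So for $d\ge6$ and $m\le m_c$, no region of the torus does better to leading order than a typical one. Merkl and Wüthrich [MW01] found a transition of this kind for scaled Poissonian potentials, where it occurs for $d\ge4$.

### 0.2 Sketch of proofs

Magnify the torus by $1/r_t$, so that its side is $L=1/r_t$ and the path has occupation density $u\sim d\log L/\kappa$. Changing this density to $u\varphi^2$ near a given point has probability about $e^{-u\mathcal E(\varphi)}$. There are $L^d$ locations, so the profiles that occur are those with $\mathcal E(\varphi)\le\kappa$. Under such a profile the sausage acts as the potential $m\varphi^2$. This explains (0.5).

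The lower bound on the eigenvalue must hold at all locations at once. For this we use the central idea of Li, Liu and Wang [LLW24], which builds on [Szn17]. They rank the excursions of a walk through each box over an infinite time horizon. They then ask two separate questions: whether the first excursions have the right geometry, and how many have occurred by the relevant time. The first kind of failure is controlled by independence. The second has a cost of capacity order, by an exponential inequality for occupation times. Both costs beat the entropy of the location.

We make the same separation. Each small cell receives a fixed quota of ranked pieces of path, called blocks. A block is *good* if it has enough capacity and interacts little with earlier good blocks. The path is *fine* if its occupation measure is no smaller than some affordable profile allows.

Two changes to the scheme are needed. The blocks are examined one at a time, so the strong Markov property replaces the couplings of [LLW24]. The geometric argument is replaced by an inequality that converts the capacity of good blocks into a potential. Enlargement of obstacles [Szn98] plays this role for Poissonian media.

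For the upper bound we tilt the Brownian motion by $\varphi$, in the manner of [Li17]. The likelihood ratios at disjoint locations are orthogonal, which gives a short second moment argument.

### 0.3 Organization of the article

Section 1 collects preliminaries and Section 2 treats the variational problem. Section 3 reduces the lower bound to two estimates, proved in Sections 4 and 5. Section 6 contains the upper bound. Section 7 completes the proofs, and Section 8 lists the symbols.

Constants $c,C$ are positive and may change from line to line. They depend only on $d$ unless stated otherwise.

## 1 Notation and preliminaries

### 1.1 Potential theory

Let $p_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, and put
$$G=\int_0^\infty p_s\,ds,\qquad G_b=\int_0^bp_s\,ds .$$
We write $G\nu$ for the convolution $G*\nu$. A compact set $K\subset\mathbb R^d$ carries an equilibrium measure $e_K$ of mass $\operatorname{cap}(K)$, with $Ge_K\le1$ everywhere and $\nabla Ge_K\in L^2$. If $K$ is a union of closed balls of a fixed radius, then $Ge_K$ is continuous and equals $1$ on $K$. See [PS78].

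Let $\mathbb T_L=(\mathbb R/L\mathbb Z)^d$, and let $\bar v$ be the average of $v$ over $\mathbb T_L$. We use the Sobolev inequalities
$$\|1-\varphi\|_{2^*}\le C\,\mathcal E(\varphi)^{1/2}\quad(\varphi\in\mathcal D),\qquad\|v-\bar v\|_{2^*}\le C\|\nabla v\|_2\quad(v\in H^1(\mathbb T_L)).\tag{1.1}$$
By scaling, $C$ does not depend on $L$.

### 1.2 Capacity and inradius

Let $\mathcal C_h=\mathcal C_h(a)$ be the capacity of $W^a[0,h]$ for a Brownian motion in $\mathbb R^d$.

**Lemma 1.1.** *If $d=3$, then $\mathcal C_h(a)\ge\mathcal C_h(0)>0$ almost surely. If $d\ge4$, there is $\gamma_d\in(0,\infty)$ such that, for every $h>0$ and $p<\infty$, $\mathcal C_h(a)/(h\gamma(a))\to1$ in $L^p$ as $a\to0$.*

*Proof.* The path has Hausdorff dimension $2$, so it has positive capacity in $\mathbb R^3$ by Frostman's theorem [MP10].

For $d\ge4$ we use that $\mathcal C_h(a)$ has the law of $a^{d-2}\mathcal C_{h/a^2}(1)$. When $d=4$, the main theorem of [ASS19] states that $s^{-1}(\log s)\,\mathcal C_s(1)$ converges in every $L^p$ to a positive constant, which we call $\gamma_4$.

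When $d\ge5$, capacity is subadditive, so $s^{-1}\mathcal C_s(1)$ is bounded in every $L^p$ and converges to a constant $\gamma_d$ by Kingman's theorem. The occupation measure on $[0,s]$, averaged over unit balls, has mass $s$ and expected energy at most $Cs\int_0^\infty(1\wedge s'^{\,1-d/2})\,ds'\le Cs$. Capacity is at least squared mass divided by energy, so Jensen's inequality gives $\gamma_d>0$. ∎

Let $\mathrm{in}(t)=\max_{x\in\mathbb T}\operatorname{dist}(x,\beta[0,t])$. The following is part of the large deviation principle for the inradius in [GH14], written for the generator $\Delta$.

**Theorem 1.2** ([GH14]). *For $\alpha>1$, $P[\mathrm{in}(t)>\alpha r_t]=t^{-\frac d{d-2}(\alpha^{d-2}-1)+o(1)}$. For $\alpha<1$, $P[\mathrm{in}(t)\le\alpha r_t]$ decays faster than any power of $t$.*

### 1.3 Rescaling

Given a length $r$, put
$$L=1/r,\qquad T=t/r^2,\qquad u=T/L^d=tr^{d-2},\qquad a=\rho/r.\tag{1.2}$$
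Let $W=W^a[0,T]$ for a Brownian motion on $\mathbb T_L$, and let $\lambda_L=\lambda(\mathbb T_L\setminus W)$. Then $\lambda_L$ has the law of $r^2\lambda(t,\rho)$.

In Sections 3–6, $(L,u,a)$ runs along any sequence with $L\to\infty$, $u\to\infty$ and $a\to0$. The eigenvalue is invariant under translations, so we start $\beta$ from the uniform distribution. Bounded subsets of $\mathbb R^d$ are also viewed as subsets of $\mathbb T_L$.

## 2 Analysis of the variational problem

This section proves Theorem 0.4 and a continuity property of $\Lambda$. Replacing $\varphi$ by $(\varphi\vee0)\wedge1$ increases neither $\varphi^2$ nor $\mathcal E(\varphi)$. We may therefore assume $0\le\varphi\le1$ in (0.5), and we write $\psi=1-\varphi$. The choice $\varphi=1$ gives $\Lambda(m,k)\le m=\Lambda(m,0)$. Dilation gives
$$\Lambda(m,\kappa\alpha^{d-2})=\alpha^{-2}\Lambda(m\alpha^2),\qquad\alpha>0.\tag{2.1}$$

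**Lemma 2.1.** *The function $\Lambda(m,k)$ is continuous on $(0,\infty)\times[0,\infty)$.*

*Proof.* As an infimum of non-decreasing affine functions, $\Lambda(m)$ is concave and non-decreasing. With (2.1), this gives continuity for $k>0$.

Let $q=\max(d/2,2^*)$, with conjugate exponent $q'$. Since $0\le\psi\le1$, (1.1) gives $\|\psi\|_q\le Ck^c$. Since $2\le2q'\le2^*$,
$$\int(1-\varphi^2)f^2\le2\|\psi\|_q\|f\|_{2q'}^2\le Ck^c\big(\|\nabla f\|_2^2+\|f\|_2^2\big).\tag{2.2}$$
Hence $\Lambda(m,k)\ge m(1-Ck^c)$ whenever $Cmk^c\le1$. This gives continuity at $k=0$. ∎

*Proof of Theorem 0.4.* Concavity and monotonicity were just noted. By (2.1), $\Lambda(m)/m=\Lambda(1,\kappa m^{(d-2)/2})$, which tends to $1$ as $m\to0$.

Take $\varphi=(1-|x|^{2-d})^+$, so that $\mathcal E(\varphi)=\kappa$. Let $f$ be the ground state of the unit ball, extended by zero. This pair has value $\lambda_*$ in (0.5). The function $f$ is not $C^1$, so it is not an eigenfunction of $-\Delta+m\varphi^2$ on $\mathbb R^d$ and is not a minimizer. Thus $\Lambda(m)<\lambda_*$.

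Next let $m\to\infty$, and consider a pair with $f\ge0$ and value at most $\lambda_*$. Fix $\eta\in(0,1)$ and put $A=\{\varphi\le\eta\}$. The Pólya–Szegő rearrangement inequality shows that $|A|$ is at most the volume of a ball of radius $(1-\eta)^{-2/(d-2)}$. Also
$$\int_{A^c}f^2\le\theta:=\lambda_*/(m\eta^2).$$
The function $f_1=(f-\theta^{1/4})^+$ vanishes outside a set of volume at most $|A|+\theta^{1/2}$, and $\|f_1\|_2\ge1-\theta^{1/4}|A|^{1/2}-\theta^{1/2}$. The Faber–Krahn inequality for $f_1$ gives
$$\liminf_{m\to\infty}\Lambda(m)\ge\lambda_*(1-\eta)^{4/(d-2)}.$$
Letting $\eta\to0$ yields $\Lambda(m)\to\lambda_*$.

Let $d\le5$. Fix non-negative $\psi_0,f_0\in C_c^\infty$ with $\|\nabla\psi_0\|_2^2=\kappa$, $\|f_0\|_2=1$ and $\int\psi_0f_0^2>0$. Take $\psi=R^{1-d/2}\psi_0(\cdot/R)$ and $f=R^{-d/2}f_0(\cdot/R)$. For large $R$ we have $1-\varphi^2\ge\psi$, so the value is at most
$$m+R^{-2}\|\nabla f_0\|_2^2-mR^{1-d/2}\int\psi_0f_0^2<m .$$

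Let $d\ge6$. Then $q=d/2$ and $2q'=2^*$, so the term $\|f\|_2^2$ can be dropped from (2.2). Hence $\Lambda(m)=m$ for small $m$. Since $\Lambda(m)/m$ is continuous, non-increasing and tends to $0$ at infinity, $m_c$ exists.

Finally let $d=6$, so that $\kappa=4\pi^3$. The function $U=(1+|x|^2)^{-2}$ is extremal for the Sobolev inequality [LL01]. It satisfies $-\Delta U=24U^2$ and $\int U^3=\pi^3/60$, so $\|\nabla U\|_2^2=\kappa/10$. The Hölder and sharp Sobolev inequalities give
$$\int(1-\varphi^2)f^2\le2\|\psi\|_3\|f\|_3^2\le\frac{\sqrt{10}}{12}\|\nabla f\|_2^2 .$$
The ratio of the two sides tends to $1$ for $\psi=\sqrt{10}R^{-2}U(\cdot/R)$ and $f$ proportional to $U(\cdot/R)$, as $R\to\infty$. So $m_c=12/\sqrt{10}$. ∎

## 3 An analytic argument

This section proves the following lower bound, up to two estimates deferred to Sections 4 and 5.

**Proposition 3.1.** *Let $m,k,\varepsilon>0$, and assume that*
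$$P[u\,\mathcal C_{h'}\ge mh']\to1\quad\text{for every }h'>0.\tag{3.1}$$
*Then $P[\lambda_L\le\Lambda(m,k)-\varepsilon]\le L^de^{-(k-o(1))u}$.*

We first localize. Let $R\ge8$ and $D=(0,R)^d$. Choose $\chi\in C_c^\infty((2,R-2)^d)$ with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le CR^{-2}$. For $f\in H_0^1(\mathbb T_L\setminus W)$, the functions $f_x=f\chi(\cdot-x)$ satisfy
$$\int\|f_x\|_2^2\,dx=\|f\|_2^2,\qquad\int\|\nabla f_x\|_2^2\,dx=\|\nabla f\|_2^2+\|\nabla\chi\|_2^2\|f\|_2^2 .$$
Each $f_x$ is supported in one of at most $L^d$ fixed translates of $D$. Fix $R$ so large that $CR^{-2}\le\varepsilon/2$. By translation invariance,
$$P[\lambda_L\le\Lambda(m,k)-\varepsilon]\le L^d\,P[\lambda(D\setminus W)\le\Lambda(m,k)-\varepsilon/2].\tag{3.2}$$

In this section and the next, constants may depend on $d,m,R$, but not on the small parameter $\delta>0$. Choose $\ell\le\delta^d$ with $R/\ell\in\mathbb N$, and divide $\overline D$ into closed cubes of side $\ell$, called *cells*. Put
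$$b=\delta^3,\quad h=\delta^2\ell^2,\quad N=\lceil3^d\ell^du/h\rceil,\quad J=N(R/\ell)^d,\quad w=(1-\delta)mh/u .$$
Far enough along the sequence,
$$a\le\ell/2,\qquad h/u\le\delta,\qquad Nh/u\le2\cdot3^d\ell^d,\qquad Jh/u\le C.\tag{3.3}$$

We now rank the visits to the cells, without reference to $T$. A cell is *available* at step $j$ if it appears fewer than $N$ times among $Q_1,\dots,Q_{j-1}$. Let $\tau_j$ be the first time, not earlier than $\tau_{j-1}+h$, at which $\beta$ lies in an available cell. For $j=1$ we start from time $0$. Put $x_j=\beta(\tau_j)$, and let $Q_j$ be the first available cell containing $x_j$, in a fixed order.

The $j$-th *block* is the path on $[\tau_j,\tau_j+h]$, lifted to $\mathbb R^d$ from $x_j\in\overline D$. By recurrence there are exactly $J$ blocks. Let $K_j$ be the $a$-neighbourhood of the part of the block on $[\tau_j+\delta h,\tau_j+h]$. Put $\mu_j=e_{K_j}/\operatorname{cap}(K_j)$, or $\mu_j=0$ if the capacity vanishes.

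**Definition 3.2** (Good blocks). Recursively, let $\nu_{j-1}=w\sum\mu_i$, where the sum is over the good blocks $i<j$. Block $j$ is *good* if

1. it stays within distance $\ell/2$ of $x_j$;
2. $\operatorname{cap}(K_j)\ge w$;
3. $\int G_b\nu_{j-1}\,d\mu_j\le\delta$.

Otherwise it is *bad*.

For a bounded, compactly supported function $V\ge0$, define
$$y_k(V)=\inf\Big\{\int V\varphi^2:\varphi\in\mathcal D,\ \mathcal E(\varphi)\le k\Big\}.$$
Let $\mathcal V$ be the finite family of functions that vanish outside $\overline D$ and are constant inside each cell, with values in $\delta\mathbb Z\cap[0,e^{2m}]$. Values on the faces of cells play no role.

**Definition 3.3** (Fine paths). The path is *fine* if $\int_0^TV(\beta_s)\,ds\ge u\,y_k(V)$ for all $V\in\mathcal V$. Otherwise it is *poor*.

The next lemma lets us collect the cost of small obstacles without giving up the large-scale gradient.

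**Lemma 3.4.** *Let $O\subset\mathbb R^d$ be open, $f\in H_0^1(O)$ and $g=p_b*f$. For every finite measure $\nu$ with compact support in $O^c$,*
$$\|\nabla f\|_2^2\ge\|\nabla g\|_2^2+2\int g\,d\nu-\int G_b\nu\,d\nu .$$

*Proof.* Both sides are continuous in $f\in H^1$, so we may assume $f\in C_c^\infty(O)$. Then $\int f\,d\nu=0$. In Fourier variables,
$$2\int g\,d\nu=2\int(g-f)\,d\nu\le(2\pi)^{-d}\int\big(1-e^{-b|\xi|^2}\big)\big(|\xi|^2|\hat f|^2+|\xi|^{-2}|\hat\nu|^2\big)\,d\xi .$$
The term with $\hat\nu$ equals $\int G_b\nu\,d\nu$. The term with $\hat f$ is at most $\|\nabla f\|_2^2-\|\nabla g\|_2^2$, because $1-e^{-x}\le1-e^{-2x}$. ∎

**Proposition 3.5.** *Assume (3.3). If the path is fine and at most $6\delta J$ blocks are bad, then $\lambda(D\setminus W)\ge\Lambda(m,k)-C\delta$.*

*Proof.* We may assume $\lambda(D\setminus W)\le m$. Let $f\ge0$ be a normalized ground state of $D\setminus W$, extended by zero to $\mathbb R^d$, and put $g=p_b*f$.

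The killed heat kernel is bounded by the free one, so $f\le e^mp_1*f\le e^m$. Hence $0\le g\le e^m$ and $|\nabla g|\le Cb^{-1/2}$. Since $\ell b^{-1/2}\le\delta$, both $g$ and $g^2$ vary by at most $C\delta$ over distances of order $\ell$. Plancherel's formula gives
$$1-2bm\le\|g\|_2^2\le1,\qquad\int_{D^c}g^2\le\|f-g\|_2^2\le bm.\tag{3.4}$$

*Step 1: the energy of the good blocks.* Let $\mathcal G$ be the set of good blocks completed by time $T$. Apply Lemma 3.4 to
$$\nu=w\sum_{j\in\mathcal G}g(x_j)\mu_j ,$$
which is carried by the lift of $W$. Note that $wJ\le C$. By condition 1, $K_j$ lies within distance $\ell$ of $x_j$, so
$$2\int g\,d\nu\ge2w\sum_{j\in\mathcal G}g(x_j)^2-C\delta .$$
By condition 2, $G_b\mu_j\le1/w$. Using this for the diagonal terms and condition 3 for the others,
$$\int G_b\nu\,d\nu\le w\sum_{j\in\mathcal G}g(x_j)^2+2e^{2m}wJ\delta .$$
Therefore
$$\lambda(D\setminus W)\ge\|\nabla g\|_2^2+w\sum_{j\in\mathcal G}g(x_j)^2-C\delta.\tag{3.5}$$

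*Step 2: counting blocks.* Put $I=\{j:\tau_j\le T\}$. Then $|I\setminus\mathcal G|\le6\delta J+1$, so
$$\frac hu|I\setminus\mathcal G|\le C\delta.\tag{3.6}$$
Call a cell *full* if it equals $Q_j$ for $N$ indices $j\in I$. Let $S$ be the union of the cells that share no point with any full cell. Choose $F\in\mathcal V$ with $|F-g^2|\le C\delta$ on $D$, and put $V=F1_S\in\mathcal V$.

A cell in $S$ is available at every step up to time $T$. So every time $s\le T$ with $\beta_s\in S$ lies in a block with index in $I$. A good block assigned to a full cell does not visit $S$, since full cells are at distance at least $\ell$ from $S$. Any other good block contributes at most $h(g(x_j)^2+C\delta)$ to $\int V(\beta_s)\,ds$. With (3.6), this gives
$$\frac1u\int_0^TV(\beta_s)\,ds\le\frac hu\sum_{j\in\mathcal G,\ Q_j\text{ not full}}g(x_j)^2+C\delta .$$
Every cell outside $S$ touches a full cell, and each full cell touches at most $3^d$ cells. Since $Nh/u\ge3^d\ell^d$, a second use of (3.6) gives
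$$\int_{D\setminus S}F\le\frac hu\sum_{j\in\mathcal G,\ Q_j\text{ full}}g(x_j)^2+C\delta .$$
Adding the two bounds,
$$\frac hu\sum_{j\in\mathcal G}g(x_j)^2\ge\frac1u\int_0^TV(\beta_s)\,ds+\int_{D\setminus S}F-C\delta.\tag{3.7}$$

*Step 3: conclusion.* Since the path is fine, there is $\varphi\in\mathcal D$ with $0\le\varphi\le1$, $\mathcal E(\varphi)\le k$ and
$$\frac1u\int_0^TV(\beta_s)\,ds\ge\int_SF\varphi^2-\delta .$$
By (3.4), the right side of (3.7) is then at least $\int\varphi^2g^2-C\delta$. Inserting this in (3.5),
$$\lambda(D\setminus W)\ge\|\nabla g\|_2^2+m\int\varphi^2g^2-C\delta\ge\Lambda(m,k)\|g\|_2^2-C\delta .$$
The claim follows from (3.4). ∎

It remains to estimate the two ways in which the hypothesis of Proposition 3.5 can fail.

**Proposition 3.6.** *Assume (3.1). For all small $\delta$, and far enough along the sequence, the probability that more than $6\delta J$ blocks are bad is at most $e^{-u/\delta}$.*

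**Proposition 3.7.** *For each bounded, compactly supported $V\ge0$ and each $k>0$,*
$$P\Big[\int_0^TV(\beta_s)\,ds<u\,y_k(V)\Big]\le e^{-(k-o(1))u}.$$

*Proof of Proposition 3.1 assuming Propositions 3.6 and 3.7.* Fix $\delta\le1/k$ so small that Proposition 3.6 applies and $C\delta<\varepsilon/2$ in Proposition 3.5. The family $\mathcal V$ does not change along the sequence. So the probability on the right of (3.2) is at most $e^{-u/\delta}+|\mathcal V|e^{-(k-o(1))u}$. ∎

## 4 Unlikeliness of many bad blocks

This section proves Proposition 3.6. The quota $N$ keeps the earlier good blocks from being too dense, whatever the past of the path has been.

**Lemma 4.1.** *Under (3.3), for every $j$, $\ \sup_x\,(p_{\delta h}*G_b\nu_{j-1})(x)\le C\delta^3$.*

*Proof.* Each cell contributes at most $N$ good blocks, and their sausages lie within distance $\ell$ of that cell. Since $wN\le C\ell^d$, the measure $\nu_{j-1}$ gives mass at most $C\ell^d$ to every cube of side $\ell$. Summing the Gaussian kernel over a grid of such cubes gives $p_s*\nu_{j-1}\le C(1+\ell^ds^{-d/2})$. Therefore
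$$p_{\delta h}*G_b\nu_{j-1}=\int_{\delta h}^{\delta h+b}p_s*\nu_{j-1}\,ds\le C\big(b+\ell^d(\delta h)^{1-d/2}\big)=C\big(\delta^3+\delta^{3-3d/2}\ell^2\big).$$
Now use $\ell\le\delta^d$. ∎

*Proof of Proposition 3.6.* Condition on the path up to time $\tau_j$. This determines $x_j$ and $\nu_{j-1}$, and the block is a Brownian motion started at $x_j$.

By Doob's inequality, condition 1 fails with probability at most $8dh/\ell^2=8d\delta^2$. By (3.1) with $h'=(1-\delta)h$, condition 2 fails with probability $o(1)$.

For condition 3, write $\mu_j$ as the translate by $\beta(\tau_j+\delta h)$ of a measure of mass at most one that depends only on later increments. That measure is independent of $\beta(\tau_j+\delta h)$, which has density $p_{\delta h}(\cdot-x_j)$. By Lemma 4.1, the conditional mean of $\int G_b\nu_{j-1}\,d\mu_j$ is at most $C\delta^3$. So condition 3 fails with probability at most $C\delta^2$.

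Thus, for small $\delta$, each block is bad with conditional probability at most $3\delta$. The number $B$ of bad blocks satisfies $E[2^B]\le e^{3\delta J}$. Hence
$$P[B>6\delta J]\le e^{(3-6\log2)\delta J}\le e^{-\delta J}.$$
Finally, $\delta J\ge\delta R^du/h\ge u/\delta$. ∎

## 5 Unlikeliness of poor paths

This section proves Proposition 3.7. We begin with a bound on the Laplace transform of the occupation time.

**Lemma 5.1.** *Let $V\ge0$ be bounded and compactly supported. Then*
$$\limsup\frac1u\log E\Big[e^{-\int_0^TV(\beta_s)\,ds}\Big]\le-\inf_{\varphi\in\mathcal D}\Big\{\mathcal E(\varphi)+\int V\varphi^2\Big\}.$$

*Proof.* Let $\zeta_L$ be the lowest eigenvalue of $-\Delta+V$ on $\mathbb T_L$. Since $\beta_0$ is uniform, the Feynman–Kac formula and the spectral theorem bound the expectation by $e^{-T\zeta_L}=e^{-uL^d\zeta_L}$.

Let $\varphi_L\ge0$ be the ground state, normalized by $\int\varphi_L^2=L^d$. Comparison with the constant function gives
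$$L^d\zeta_L=\|\nabla\varphi_L\|_2^2+\int V\varphi_L^2\le\int V .$$
By (1.1), $\|\varphi_L-\bar\varphi_L\|_{2^*}$ is bounded. Hölder's inequality then gives $\|\varphi_L-\bar\varphi_L\|_2=O(L)$, and so $\bar\varphi_L\to1$.

Every subsequence thus has a further subsequence along which $\varphi_L$ converges to some $\varphi\in\mathcal D$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Along it, $\liminf L^d\zeta_L\ge\mathcal E(\varphi)+\int V\varphi^2$ by lower semicontinuity. ∎

*Proof of Proposition 3.7.* We may assume $y:=y_k(V)>0$. The function $k'\mapsto y_{k'}(V)$ is finite, convex and non-increasing on $[0,\infty)$. Let $-\sigma\le0$ be a subgradient at $k$. For every $\varphi\in\mathcal D$,
$$\int V\varphi^2\ge y-\sigma\big(\mathcal E(\varphi)-k\big).$$
Taking $\varphi$ to vanish on the support of $V$ shows that $\sigma>0$. With $\theta=1/\sigma$ we obtain
$$\mathcal E(\varphi)+\theta\int V\varphi^2\ge k+\theta y .$$
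By Markov's inequality and Lemma 5.1 for $\theta V$, the probability in question is at most $e^{\theta yu}e^{-(k+\theta y-o(1))u}$. ∎

## 6 Bounding the eigenvalue from above

The main result of this section matches Proposition 3.1.

**Proposition 6.1.** *Let $m>0$ and $k\ge0$. Assume that $a>0$, that $d\log L/u\to k$, and that $u\,\mathcal C_h/h\to m$ in $L^4$ for every $h>0$. Then $P[\lambda_L\le\Lambda(m,k)+\varepsilon]\to1$ for every $\varepsilon>0$.*

Choose $f\in C_c^\infty$ with $\|f\|_2=1$, and $\varphi$ with $1-\varphi\in C_c^\infty$ and $0<\varphi\le1$, such that
$$\|\nabla f\|_2^2+m\int\varphi^2f^2\le\Lambda(m,k)+\varepsilon/2.\tag{6.1}$$
If $k=0$ we take $\varphi=1$. If $k>0$ we require $\mathcal E(\varphi)<k$. This is achieved by cutting off and mollifying a near-optimal $\psi$, and then multiplying it by a number slightly below one.

Constants in this section may depend on $f,\varphi,m$. Fix $h\in(0,1)$. Increasing $T$ increases $\lambda_L$, so we may round $T$ up to a multiple of $h$.

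### 6.1 The tilted motion

Put $Y=-\Delta\varphi/\varphi\in C_c^\infty$, so that $\int Y\varphi^2=\mathcal E(\varphi)$, and define
$$M=\varphi(\beta_0)\varphi(\beta_T)\exp\int_0^TY(\beta_s)\,ds .$$
Since $(\Delta+Y)\varphi=0$, the Feynman–Kac formula gives $E[M]=z_L:=L^{-d}\int_{\mathbb T_L}\varphi^2$. Note that $z_L\le1$ and $z_L\to1$.

Under $\widetilde P=z_L^{-1}M\cdot P$, the path is the stationary reversible diffusion with generator $\mathcal L=\varphi^{-2}\nabla\cdot\varphi^2\nabla$. Its invariant law is $\pi=z_L^{-1}L^{-d}\varphi^2\,dx$.

**Lemma 6.2.** *For $H\in C_c^\infty$, $\ u^{-1}\int_0^TH(\beta_s)\,ds\to\int H\varphi^2$ in $\widetilde P$-probability.*

*Proof.* The mean is $z_L^{-1}\int H\varphi^2$. Put $H_0=H-\pi(H)$. For $v\in H^1(\mathbb T_L)$, (1.1) gives
$$|\pi(H_0v)|\le|\pi(H(v-\bar v))|+|\pi(H)|\,\pi(|v-\bar v|)\le C_HL^{-d}\|\nabla v\|_2\le C_HL^{-d/2}\pi(|\nabla v|^2)^{1/2}.$$
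Hence $\pi(H_0(-\mathcal L)^{-1}H_0)\le C_HL^{-d}$. By reversibility, the variance of $\int_0^TH(\beta_s)\,ds$ is at most $2T$ times this quantity, and so is $O(u)$. ∎

**Lemma 6.3.** $\ \liminf\widetilde P[\lambda_L\le\Lambda(m,k)+\varepsilon]\ge1-C\sqrt h/\varepsilon$.

*Proof.* Cut the path into $T/h$ consecutive pieces of duration $h$, and consider all their lifts $\omega$ to $\mathbb R^d$. Let $K_\omega$ be the $a$-neighbourhood of $\omega$. Write $e_\omega$ for its equilibrium measure, $c_\omega$ for its capacity, and $v_\omega=Ge_\omega$. Fix a closed ball $B_0$ containing the support of $f$. Let $\Omega$ be the finite set of lifts with $K_\omega\cap B_0\ne\varnothing$.

*Step 1: a test function.* Put $v=\max_{\omega\in\Omega}v_\omega$, with $v=0$ if $\Omega$ is empty, and let $\Sigma=\sum_{\omega\in\Omega}\int_{B_0}v_\omega^2$. The function $\tilde f=f(1-v)$ is continuous, lies in $H^1$ and vanishes on $W$. So it belongs to $H^1_0(\mathbb T_L\setminus W)$. Integration by parts gives
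$$\|\nabla\tilde f\|_2^2=\int(1-v)^2|\nabla f|^2+\int f^2|\nabla v|^2+\frac12\int(2v-v^2)\,\Delta(f^2),$$
$$\int f^2|\nabla v_\omega|^2=\int f^2\,de_\omega+\frac12\int v_\omega^2\,\Delta(f^2).$$
Now $|\nabla v|^2\le\sum_\Omega|\nabla v_\omega|^2$ almost everywhere, and $\int_{B_0}v\le C\sqrt\Sigma$. Hence
$$\|\nabla\tilde f\|_2^2\le\|\nabla f\|_2^2+\sum_{\omega\in\Omega}\int f^2\,de_\omega+C(\Sigma+\sqrt\Sigma),\qquad\|\tilde f\|_2^2\ge1-C\sqrt\Sigma.\tag{6.2}$$

*Step 2: first moments.* Under $\widetilde P$, the law of each piece has density at most $C$ with respect to its law under $P$. Under $P$ its starting point is uniform. Let $X_\omega=\max_s|\omega_s-\omega_0|$. For every translation-invariant functional $\Psi\ge0$ we get
$$\widetilde E\sum_{\omega\in\Omega}\Psi(\omega)\le\frac{Cu}h\,E\big[(1+X_\omega)^d\,\Psi(\omega)\big],\tag{6.3}$$
where $\omega$ on the right is a Brownian path of duration $h$ in $\mathbb R^d$.

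Take $q=(d-1)/(d-2)\in(1,2]$. Then $G$ is locally in $L^q$, and $v_\omega\le1$. Minkowski's inequality gives $\int_{B_0}v_\omega^2\le\int_{B_0}v_\omega^q\le Cc_\omega^q$. By (6.3) and the Cauchy–Schwarz inequality,
$$\widetilde E[\Sigma]\le C(h/u)^{q-1}\to0 .$$

Next, $f^2$ varies by at most $C(X_\omega+a)$ on $K_\omega$. Therefore
$$\Big|\int f^2\,de_\omega-\frac mu\int_0^hf^2(\omega_s)\,ds\Big|\le\frac{Ch}u\Big(\Big|\frac{uc_\omega}h-m\Big|+X_\omega+a\Big).$$
Summing over $\Omega$ and using (6.3),
$$\widetilde E\,\Big|\sum_{\omega\in\Omega}\int f^2\,de_\omega-\frac mu\int_0^Tf^2(\beta_s)\,ds\Big|\le C\sqrt h+o(1).$$
By Markov's inequality and Lemma 6.2, the sum in (6.2) is at most $m\int\varphi^2f^2+\varepsilon/3$ with probability at least $1-C\sqrt h/\varepsilon-o(1)$. Since $\Sigma\to0$ in probability, (6.1) and (6.2) finish the proof. ∎

### 6.2 Removing the tilt

*Proof of Proposition 6.1.* Let $A=\{\lambda_L\le\Lambda(m,k)+\varepsilon\}$. If $k=0$, then $\widetilde P=P$, and we let $h\to0$ in Lemma 6.3.

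Let $k>0$, and fix $k'\in(\mathcal E(\varphi),k)$. Lemma 6.2 with $H=Y$ gives $\widetilde P[M\le e^{k'u}]\to1$. Choose $n\ge cL^d$ translates $\varphi_1,\dots,\varphi_n$ of $\varphi$ such that the functions $1-\varphi_i$ have disjoint supports. Let $Y_i$ and $M_i$ be the corresponding translates of $Y$ and $M$.

For $i\ne j$ we have $(\Delta+Y_i+Y_j)(\varphi_i\varphi_j)=0$. Hence
$$E[M_iM_j]=L^{-d}\int\varphi_i^2\varphi_j^2\le1 .$$
Put $Z=n^{-1}\sum_iM_i1\{M_i\le e^{k'u}\}$. Since $L^d=e^{(k+o(1))u}$,
$$E[Z^2]\le1+e^{k'u}/n\to1 .$$
The event $A$ is translation invariant, so $E[Z1_A]=z_L\widetilde P[A,\ M\le e^{k'u}]$. For small $h$, the Cauchy–Schwarz inequality and Lemma 6.3 give
$$\liminf P[A]\ge\liminf\frac{E[Z1_A]^2}{E[Z^2]}\ge\big(1-C\sqrt h/\varepsilon\big)^2 .$$
Let $h\to0$. ∎

## 7 Denouement

We now assemble the proofs of Theorems 0.1–0.3. With the choice $r=r_t$ in (1.2),
$$u=\frac{d\log t}{(d-2)\kappa},\qquad\frac{d\log L}u\to\kappa,\qquad a\to0,\qquad u\gamma(a)=m(t)\quad(d\ge4).\tag{7.1}$$

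*Proof of Theorem 0.2.* By Lemma 1.1 and (7.1), assumption (3.1) holds for every $m>0$. Let $y<\lambda_*$ and $1<\alpha<(\lambda_*/y)^{1/2}$. By (2.1) and Theorem 0.4, $\Lambda(m,\kappa\alpha^{d-2})>y$ for large $m$. Proposition 3.1 then gives
$$P[r_t^2\lambda(t,\rho)\le y]\le L^de^{-(\kappa\alpha^{d-2}-o(1))u}=t^{-\frac d{d-2}(\alpha^{d-2}-1)+o(1)}.$$
Letting $\alpha\uparrow(\lambda_*/y)^{1/2}$ proves the upper bound in (0.3).

On the event $\mathrm{in}(t)>\alpha r_t$, the complement of the sausage contains a ball of radius $\alpha r_t-\rho$. Hence $r_t^2\lambda(t,\rho)\le\lambda_*\alpha^{-2}+o(1)$. Theorem 1.2 with $\alpha\downarrow(\lambda_*/y)^{1/2}$ gives the lower bound in (0.3). For $y>\lambda_*$, Theorem 1.2 with $(\lambda_*/y)^{1/2}<\alpha<1$ gives the last assertion. ∎

*Proof of Theorem 0.1.* Here $\kappa=4\pi$, $\lambda_*=\pi^2$ and $r_t=3\log t/(4\pi t)$. So Theorem 0.2 gives convergence in probability to the stated constant.

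For the moments, use $\lambda(t,0)\le\pi^2(\mathrm{in}(t)\wedge\frac12)^{-2}$. Let $\eta$ be small. If $\mathrm{in}(t)\le\eta$, then the path makes at least $c\eta^{-3}$ successive displacements of length $\eta$ before time $t$, since balls of radius $2\eta$ around the successive positions cover the torus. The durations of these displacements, divided by $\eta^2$, are i.i.d. with a law that does not depend on $\eta$. Markov's inequality gives
$$P[\mathrm{in}(t)\le\eta]\le\exp(t\eta^{-2}-c\eta^{-3}).$$
Applying this for $\eta\le c/(2t)$ shows that $E[\lambda(t,0)^p]\le C_pt^{2p}$. By the Cauchy–Schwarz inequality and the last assertion of Theorem 0.2,
$$E\big[(r_t^2\lambda(t,0))^p;\ r_t^2\lambda(t,0)\ge2\pi^2\big]\to0 .$$
Convergence in $L^p$ follows. ∎

*Proof of Theorem 0.3.* It suffices to consider sequences along which $m(t)\to m\in[0,\infty]$. If $m=\infty$, the claim follows from Theorems 0.2 and 0.4.

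Let $0<m<\infty$ and take $r=r_t$. By Lemma 1.1 and (7.1), Proposition 6.1 applies with $k=\kappa$. Also, (3.1) holds with any $m'<m$ in place of $m$. For $k'>\kappa$, Proposition 3.1 gives
$$P[\lambda_L\le\Lambda(m',k')-\varepsilon]\to0 .$$
By Lemma 2.1, $\lambda_L\to\Lambda(m)$ in probability.

Let $m=0$ and take $r=r_t/\sqrt{m(t)}$. Then $L\to\infty$ by assumption, and $a\to0$. Moreover $u\gg\log t$ and $L\le1/r_t$, so $\log L/u\to0$. For $d\ge5$ we have $u\gamma(a)=1$. For $d=4$,
$$u\gamma(a)=\frac{\log(r_t^2/\rho^2)}{\log(r_t^2/\rho^2)+\log(1/m(t))}\to1,$$
because $\log(r_t^2/\rho^2)$ is a constant multiple of $(\log t)/m(t)$. The preceding argument, with parameters $(1,0)$ in place of $(m,\kappa)$, gives $\lambda_L\to\Lambda(1,0)=1$ in probability. Since $\Lambda(m(t))/m(t)\to1$, this is the claim. ∎

**Remark 7.1.** We close with a consequence and some questions.

**1)** Given $\beta$, let $q_s$ be the probability that an independent Brownian motion with uniform starting point avoids $W^\rho[0,t]$ up to time $s$. Write $\lambda=\lambda(t,\rho)$. A normalized ground state $f\ge0$ satisfies $\|f\|_\infty\le C(1+\lambda)^{d/4}$ and $\int f\ge1/\|f\|_\infty$. The spectral theorem gives
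$$c(1+\lambda)^{-d/2}e^{-s\lambda}\le q_s\le e^{-s\lambda}.$$
For example, if $d=3$, $\rho=0$ and $s\gg t^{-2}\log^3t$, then in probability
$$-\log q_s\sim\frac{16\pi^4}9\,\frac{st^2}{\log^2t}.$$
This is a torus analogue of the quenched problem for a walk avoiding random interlacements, raised by Asselah and Schapira [AS20]. We have not treated their lattice model.

**2)** Our estimates give only the leading order. It would be interesting to find the fluctuations of $\lambda(t,0)$ in $d=3$, and to decide whether its ground state is localized on a single vacant ball.

**3)** For $d\ge7$ we do not know the value of $m_c$, or whether $\Lambda$ is differentiable there.

## 8 Table of symbols

| Symbol | Location | Description |
|---|---|---|
| $\kappa,\ \lambda_*$ | Section 0 | Capacity and principal eigenvalue of the unit ball |
| $r_t,\ m(t)$ | (0.1), (0.2) | Radius of the largest vacant ball; strength of the sausage |
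| $\mathcal D,\ \mathcal E,\ \Lambda$ | (0.5) | Profiles, their energy, and the variational formula |
| $\mathcal C_h$ | Section 1.2 | Capacity of a sausage of duration $h$ |
| $L,T,u,a,\lambda_L$ | Section 1.3 | Rescaled side, time, density, radius and eigenvalue |
| $\ell,\ N,\ J,\ w$ | Section 3 | Cell side, quota, number of blocks, weight of a block |
| $y_k(V)$ | Section 3 | Least value of $\int V\varphi^2$ at cost $k$ |
| $M,\ \widetilde P$ | Section 6.1 | Likelihood ratio and tilted law |
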